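\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The Structure of $K_4$-free and Solid\\ Near-Bipartite Bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz proved that every nonbipartite matching covered graph contains a conformal bi-subdivision of $K_4$ or of the triangular prism~$\overline{C_6}$. This raises the problem of describing the bricks that avoid one of the two. Kothari and Murty solved it for planar bricks. A nonplanar brick, other than the Petersen graph, avoids $\overline{C_6}$ precisely when it is solid.

\smallskip
We solve the problem for near-bipartite bricks. Such a brick is $K_4$-free if and only if it can be built from a planar one with exactly two odd faces by gluing planar braces along $4$-cycles. It is solid if and only if it can be built, in the same way, from one that has a drawing in the projective plane of a specified kind.

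\smallskip
Both results come from a theorem about a larger class. For every brick in which two vertices meet all odd cycles, we show that the brick is $K_4$-free, or solid, exactly when it arises from a Pfaffian brace by a corresponding local operation at one $4$-cycle.
\end{abstract}

\tableofcontents

\section{Matching Covered Graphs}

Multiple edges have no effect on the properties studied here, and we take all bricks and braces to be simple. A graph is {\it matchable} if it has a perfect matching. It is {\it matching covered} if it is connected, has an edge, and each of its edges lies in a perfect matching. A subgraph $K$ of~$G$ is {\it conformal} if $G-V(K)$ is matchable. See \cite{lopl86} for background.

\smallskip
This section collects the known results that we use, and then states our theorems.

\subsection{Bricks and Braces}

A graph on four or more vertices is {\it bicritical} if deleting any two vertices leaves a matchable graph. A cut is {\it tight} if every perfect matching meets it exactly once. The matching covered graphs without nontrivial tight cuts are the {\it braces}, which are bipartite, and the {\it bricks}, which are not. The bricks are the $3$-connected bicritical graphs \cite{elp82}. The $4$-cycle is a brace, and larger braces are described as follows \cite{lopl86}.

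\begin{prop}\label{prop:brace}
Let $F$ be a bipartite graph with $n\geq 3$ vertices in each color class. The following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is a brace,
\item $|N(S)|\geq |S|+2$ for each subset $S$ of a color class with $1\leq |S|\leq n-2$,
\item deleting any two vertices from each color class leaves a matchable graph.
\end{enumerate}
\end{prop}

In particular, every $4$-cycle of a brace is conformal.

\subsection{Conformal Minors}

A {\it bi-subdivision} of a graph~$J$ arises by replacing the edges of~$J$ with paths of odd length, called its {\it branches}. A graph is {\it $J$-based} if it has a conformal bi-subdivision of~$J$, and {\it $J$-free} otherwise. Lov\'asz~\cite{lova83} proved that every nonbipartite matching covered graph is $K_4$-based or $\overline{C_6}$-based. Kothari and Murty~\cite{komu16} reduced the description of the $K_4$-free graphs, and of the $\overline{C_6}$-free graphs, to the case of bricks. They settled both problems for planar bricks.

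\begin{thm}\label{thm:km}
{\rm\cite{komu16}} A planar brick is $K_4$-free if and only if it has exactly two odd faces.
\end{thm}

A brick is {\it solid} if it has no nontrivial cut both of whose contractions are matching covered. Lucchesi, Carvalho, Kothari and Murty~\cite{lckm18} showed that a nonplanar brick, other than the Petersen graph, is $\overline{C_6}$-free if and only if it is solid. They list the characterization of $K_4$-free bricks, and that of solid bricks, as unsolved problems. We use solidity only through the following theorem of Reed and Wakabayashi; see \cite{lckm18}. An {\it odd pair} consists of two disjoint odd cycles whose union is conformal.

\begin{thm}\label{thm:rw}
A brick is solid if and only if it has no odd pair.
\end{thm}

To {\it bicontract} a vertex $w_0$ with exactly two neighbours $w_1,w_2$ is to shrink the path $w_1w_0w_2$ to one vertex~$w$.

\begin{prop}\label{prop:bicontract}
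Let $G$ be obtained from $G'$ by a bicontraction. If $G$ is $K_4$-based then so is~$G'$. If $G$ has an odd pair then so does~$G'$.
\end{prop}
\begin{proof}
Consider the relevant subgraph of~$G$, together with a perfect matching of the remaining vertices. At most three of these edges are incident with~$w$. If, in~$G'$, all of them are incident with one vertex, say~$w_1$, add $w_0w_2$ to the matching. Otherwise add the path $w_1w_0w_2$ to the subgraph. This lengthens one branch, or one cycle, by two.
\end{proof}

\subsection{Pfaffian Braces}

A graph is {\it Pfaffian} if it has an orientation in which all perfect matchings contribute with the same sign to the Pfaffian of the skew adjacency matrix. For a bipartite graph, it is equivalent to ask for a {\it Pfaffian signing}, that is, a signing of the biadjacency matrix in which all nonzero terms of the determinant have the same sign. Planar graphs are Pfaffian. A Pfaffian orientation, or signing, restricts to one of each conformal subgraph. Bicontraction does not affect whether a graph is Pfaffian.

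\smallskip
Suppose that two graphs intersect precisely in a $4$-cycle~$W$. A {\it sum along~$W$} is obtained from their union by deleting some, possibly none, of the edges of~$W$. A {\it trisum} is defined likewise for three graphs that pairwise intersect in~$W$, each having vertices outside~$W$. The next result is due to Robertson, Seymour and Thomas~\cite{rst99} and, independently, to McCuaig~\cite{mccu04}.

\begin{thm}\label{thm:rst}
{\sc [Structure of Pfaffian Braces]}
Every Pfaffian brace is planar, or is the Heawood graph, or is a trisum of three Pfaffian braces. One can decide in time $O(n^3)$ whether a brace of order~$n$ is Pfaffian.
\end{thm}

A {\it cross} over a $4$-cycle $c_1c_2c_3c_4$ consists of a $c_1c_3$-path and a $c_2c_4$-path that are disjoint and whose union is conformal. Giannopoulou and Wiederrecht~\cite{giwi} proved that a $4$-cycle of a brace has a cross if and only if the brace is $K_{3,3}$-based. Little~\cite{litt75} proved that a bipartite matching covered graph is Pfaffian if and only if it is $K_{3,3}$-free. Together, these give our principal tool.

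\begin{thm}\label{thm:cross}
{\sc [The Cross Theorem]}
Let $C$ be a $4$-cycle of a brace~$F$. There is no cross over~$C$ if and only if $F$ is Pfaffian.
\end{thm}

\subsection{Near-Bipartite Bricks}

A nonbipartite matching covered graph~$G$ is {\it near-bipartite} if $G-R$ is bipartite and matching covered for some pair of edges $R=\{\alpha,\beta\}$. The ends of $\alpha=a_1a_2$ then lie in one color class of $G-R$, and the ends of $\beta=b_1b_2$ in the other. As in \cite{koth16}, a brick with such a pair~$R$ is an {\it $R$-brick}. Every nontrivial tight cut of a near-bipartite graph comes from a nontrivial barrier \cite{koth16}. Hence a bicritical near-bipartite graph is a brick.

\smallskip
Fischer and Little~\cite{fili01} characterized the Pfaffian near-bipartite graphs by excluded minors. Kothari~\cite{koth16} gave a generation theorem for near-bipartite bricks, intended as an induction tool for this class. Our first result extends Theorem~\ref{thm:km} to the nonplanar members of the class.

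\smallskip
We say that an $R$-brick~$G$ is {\it built from} $G_1$ if there is a sequence of $R$-bricks $G_1,G_2,\dots,G_k=G$ in which each $G_{i+1}$ is a sum of $G_i$ and a planar brace, along a $4$-cycle of $G_i-R$.

\begin{thm}\label{thm:main-K4}
{\sc [$K_4$-free Near-Bipartite Bricks]}
An $R$-brick is $K_4$-free if and only if it is built from a planar $R$-brick that has exactly two odd faces.
\end{thm}

For instance, gluing two cubes to one quadrilateral face of $\overline{C_6}$ yields a nonplanar $K_4$-free brick of order~$14$.

\smallskip
Call an $R$-brick~$G$ {\it projective} if $G-R$ can be drawn in a closed disc with $a_1,b_1,a_2,b_2$ on the boundary, in this cyclic order. Such a brick embeds in the projective plane, with only $\alpha$ and $\beta$ passing through the crosscap. The smallest example is~$K_4$.

\begin{thm}\label{thm:main-solid}
{\sc [Solid Near-Bipartite Bricks]}
An $R$-brick is solid if and only if it is built from a projective $R$-brick.
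\end{thm}

\subsubsection{Two-apex bricks}

A brick~$G$ is {\it two-apex} if $G-u-v$ is bipartite for some vertices $u$ and~$v$. Every near-bipartite brick is two-apex, and so is every odd wheel.

\smallskip
Let $C=c_1c_2c_3c_4$ be a $4$-cycle of a brace~$F$. We define two operations.
\begin{itemize}
\item A {\it pinch} of $F$: delete a set of edges of~$C$ that includes $c_1c_2$ and $c_3c_4$. Then identify $c_1$ with~$c_2$, and $c_3$ with~$c_4$.
\item A {\it twist} of $F$: delete any set of edges of~$C$. Then add the diagonals $c_1c_3$ and $c_2c_4$.
\end{itemize}

\begin{thm}\label{thm:main}
{\sc [The Pinch and Twist Theorem]}
Let $G$ be a two-apex brick.
\begin{enumerate}[(i)]
\item $G$ is $K_4$-free if and only if it is obtained from a pinch of a Pfaffian brace by at most one bicontraction.
\item $G$ is solid if and only if it is obtained from a twist of a Pfaffian brace by at most two bicontractions.
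\end{enumerate}
Given $u$ and $v$, both properties can be tested in time $O(|V(G)|^3)$.
\end{thm}

We deduce two consequences.

\begin{cor}\label{cor:pfaffian}
A two-apex brick that is $K_4$-free or solid is Pfaffian.
\end{cor}

\begin{cor}\label{cor:planar}
Let $G$ be a two-apex brick such that $G-X$ has at most two components whenever $|X|\leq 4$. Then $G$ is $K_4$-free if and only if it is planar and has exactly two odd faces.
\end{cor}

In Section~\ref{sec:linkages} we split $u$ and~$v$, and translate each property into the absence of two disjoint paths in a bipartite graph. In Section~\ref{sec:frames} we attach a $4$-cycle to the ends of these paths. We prove that, since $G$ is a brick, the result is always a brace. Theorems~\ref{thm:rst} and~\ref{thm:cross}, which carry most of the weight, therefore describe the whole of~$G$. Section~\ref{sec:building} converts this description into Theorems~\ref{thm:main-K4} and~\ref{thm:main-solid}.

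\smallskip
The idea of reducing a conformal linkage problem to a cross, by a local construction, is from \cite{giwi}, where it is used algorithmically. Special solid bricks, made from plane braces by adding diagonals and gluing along $4$-cycles, appear as extremal examples in \cite{solid26}.

\section{Linkages}\label{sec:linkages}

\subsection{Openings}

Let $H$ be a bipartite graph whose color classes $A^+$ and $B^+$ have equal size. Fix four {\it terminals} $u_A,v_A\in A^+$ and $u_B,v_B\in B^+$, such that neither $u_Au_B$ nor $v_Av_B$ is an edge. Let $G$ be obtained by identifying $u_A$ and $u_B$ to a vertex~$u$, and $v_A$ and $v_B$ to a vertex~$v$. We call $H$ an {\it opening} of~$G$, and we regard the two graphs as having the same edges. In this section, $G$ need not be a brick.

\smallskip
A {\it linkage} of~$H$ is a pair of disjoint paths whose ends are the four terminals and whose union is conformal in~$H$. There are three {\it types}:
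\begin{center}
\begin{tabular}{ll}
{\it closed}: & a $u_Au_B$-path and a $v_Av_B$-path,\\
{\it odd}: & a $u_Av_B$-path and a $u_Bv_A$-path,\\
{\it even}: & a $u_Av_A$-path and a $u_Bv_B$-path.
\end{tabular}
\end{center}
The last two names record the parity of the lengths of the paths.

\begin{prop}\label{prop:closed}
$G$ has an odd pair if and only if $H$ has a closed linkage.
\end{prop}
\begin{proof}
Since $G-u-v$ is bipartite, one cycle of an odd pair contains~$u$ and the other contains~$v$. A cycle of $G-v$ through~$u$ is odd if and only if it is a $u_Au_B$-path in~$H$. The same holds with $u$ and $v$ interchanged.
\end{proof}

A perfect matching of~$G$, viewed in~$H$, misses one copy of~$u$ and one copy of~$v$. These lie in different color classes, because $|A^+|=|B^+|$. The matching is of the {\it first kind} if it misses $u_B$ and~$v_A$, and of the {\it second kind} if it misses $u_A$ and~$v_B$.

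\smallskip
Let $M$ be of the first kind and $N$ of the second. In~$H$, the set $M\cup N$ consists of common edges, alternating cycles, and two paths whose ends are the terminals. These paths form a linkage, which we denote by $L(M,N)$.

\begin{prop}\label{prop:pairs}
The linkages $L(M,N)$ are precisely the odd and the even linkages of~$H$.
\end{prop}
\begin{proof}
The path that starts at $u_A$ enters $B^+$ only along edges of~$M$, so it cannot end at~$u_B$. Conversely, an odd or even linkage is a conformal even cycle of~$G$. Extend the two perfect matchings of this cycle by one perfect matching of the remaining vertices. The resulting matchings use different copies of~$u$, and so are of different kinds.
\end{proof}

\subsection{The Switch Lemma}

Let $s_1,s_2,t_1,t_2$ be distinct vertices of a digraph. A {\it routing} is a pair of disjoint directed paths from $\{s_1,s_2\}$ to $\{t_1,t_2\}$. The proof below is a variant of the usual augmenting path argument.

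\begin{lem}\label{lem:switch}
{\sc [The Switch Lemma]}
Suppose that a digraph has two routings that pair the ends differently. Then it has a routing $(P_1,P_2)$, vertices $x_i,y_i$ of $P_i$ with $x_i$ strictly before~$y_i$ for $i=1,2$, and directed paths $Q_1$ from $x_1$ to~$y_2$ and $Q_2$ from $x_2$ to~$y_1$, such that $Q_1$ and $Q_2$ are disjoint and have no internal vertex on $P_1\cup P_2$.
\end{lem}
\begin{proof}
Fix a routing~$Q$. Among the routings with the other pairing, choose $P=(P_1,P_2)$ with the fewest edges outside~$Q$. A {\it jump} is a nontrivial subpath of~$Q$ that has both ends on~$P$, but has no edge or internal vertex on~$P$. Jumps exist, since $P\neq Q$. Distinct jumps are internally disjoint. A jump $J'$ {\it follows} a jump~$J$ if the tail of $J'$ lies strictly before the head of~$J$, on the same path of~$P$.

\smallskip
We claim that every jump~$J$ has a follower. Let its head~$y$ lie on~$P_i$. No edge of~$Q$ enters $s_1$ or~$s_2$, so $y$ is not the first vertex of~$P_i$. Let $x$ be the last vertex of~$P_i$ that precedes~$y$ and lies on~$Q$. The edge of $P_i$ leaving~$x$ is not in~$Q$: its head is either off~$Q$, or is~$y$, which $Q$ enters along~$J$. As $x\notin\{t_1,t_2\}$, some other edge of~$Q$ leaves~$x$. That edge begins a jump which follows~$J$.

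\smallskip
Thus there is a cyclic sequence of jumps, each following its predecessor. Take a shortest one. Suppose that two of its members have their heads on the same path~$P_i$. Then the successor of the member with the earlier head also follows the other member, and we obtain a shorter cyclic sequence. Hence the sequence has one or two members.

\smallskip
If it has one member, this jump leads from a vertex~$x$ to a later vertex~$y$ of some~$P_i$. Replace $P_i[x,y]$ by the jump. The pairing is unchanged, and the first edge of $P_i[x,y]$, which is not in~$Q$, disappears. This contradicts the choice of~$P$. So there are two members, with heads on different paths. They are the required $Q_1$ and~$Q_2$.
\end{proof}

\subsection{Linkages and $K_4$}

\begin{thm}\label{thm:K4-linkage}
{\sc [The $K_4$ Criterion]}
Let $H$ be an opening of~$G$. Then $G$ is $K_4$-based if and only if $H$ has both an odd linkage and an even linkage.
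\end{thm}
\begin{proof}
Suppose first that $K$ is a conformal bi-subdivision of $K_4$ in~$G$. Extend its three perfect matchings by one perfect matching of $G-V(K)$, obtaining $M_1,M_2,M_3$. Every edge of~$K$ lies in one of these. If all three were of the same kind, then $K$ would be a subgraph of the bipartite graph~$H$. So we may assume that $M_1$ and $M_2$ are of one kind, and $M_3$ of the other.

\smallskip
The cycles $M_1\triangle M_3$ and $M_2\triangle M_3$ both pass through $u$ and~$v$. They intersect in two disjoint branches $S$ and~$T$ of~$K$. Let $s$ be an end of~$S$, and let $t,t'$ be the ends of~$T$.

\smallskip
Suppose that $u$ and $v$ both lie on~$S$. The branch~$T$ and the branches from $s$ to $t$ and to~$t'$ form an odd cycle. This cycle meets~$S$ only in~$s$, where it uses an edge of~$M_1$ and an edge of~$M_2$. If $s\in\{u,v\}$, these two edges are incident with the same copy of~$s$. Hence the odd cycle is a cycle of~$H$, which is absurd. By symmetry, we may assume that $u$ lies on~$S$ and $v$ on~$T$.

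\smallskip
One of the cycles $M_1\triangle M_3$ and $M_2\triangle M_3$ contains the $uv$-path through $s$ and~$t$. The other contains the $uv$-path through $s$ and~$t'$. Every branch has odd length, so the lengths of these two paths differ in parity. Thus one cycle gives an odd linkage, and the other an even linkage.

\medskip
Conversely, suppose that both types occur. By Proposition~\ref{prop:pairs}, there are linkages $L(M,N)$ and $L(M',N')$ of different types. The type of $L(M',N)$ differs from that of one of them. So there are two pairs of matchings that share a member and give different types. Interchanging the names of the color classes if necessary, we may assume that the shared member~$N$ is of the second kind.

\smallskip
Direct the edges of~$N$ from $B^+$ to~$A^+$, and all other edges of~$H$ from $A^+$ to~$B^+$. The two linkages become routings from $\{u_A,u_B\}$ to $\{v_A,v_B\}$ with different pairings. Let $P_i,Q_i,x_i,y_i$ be given by the Switch Lemma~(\ref{lem:switch}). Two edges leave~$x_i$, whence $x_i\in A^+$. Two edges enter~$y_i$, whence $y_i\in B^+$.

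\smallskip
In~$G$, the paths $P_1$ and $P_2$ form a cycle, on which $x_1,y_1,y_2,x_2$ occur in this order. With the crossing chords $Q_1$ and~$Q_2$, it forms a subdivision~$K$ of~$K_4$. The four branches $Q_i$ and $P_i[x_i,y_i]$ lead from $A^+$ to~$B^+$, and so are odd. The branch from $x_1$ to~$x_2$ consists of an even path starting at~$u_A$ and an odd path starting at~$u_B$. The branch from $y_1$ to~$y_2$ consists of an even path ending at~$v_B$ and an odd path ending at~$v_A$. So $K$ is a bi-subdivision.

\smallskip
Finally, a directed path can enter a vertex of~$A^+$, or leave a vertex of~$B^+$, only along an edge of~$N$. Hence $N$ contains a perfect matching of~$K$, and $K$ is conformal.
\end{proof}

\section{Frames}\label{sec:frames}

Throughout this section, $G$ is a brick and $G-u-v$ is bipartite, with color classes $A$ and~$B$. Since $G-u-v$ is matchable, $|A|=|B|$. Deleting any vertex of $G-v$ leaves a matchable graph, so $G-v$ is not bipartite. Thus $u$ has neighbours in both $A$ and~$B$. The same is true of~$v$.

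\smallskip
We fix the following opening~$H$. Put $A^+:=A\cup\{u_A,v_A\}$ and $B^+:=B\cup\{u_B,v_B\}$. The edges from $u$ to~$B$ are given to~$u_A$, and those from $u$ to~$A$ are given to~$u_B$. The edges at~$v$ are treated likewise. The edge $uv$, if present, becomes $u_Av_B$. Every terminal has a neighbour in $A\cup B$.

\subsection{The three frames}

For each type, list the terminals as $t_1,t_2,t_3,t_4$ according to the table. A linkage of that type joins $t_1$ to~$t_3$, and $t_2$ to~$t_4$.
\begin{center}
\begin{tabular}{l|cccc}
 & $t_1$ & $t_2$ & $t_3$ & $t_4$\\ \hline
even & $u_A$ & $u_B$ & $v_A$ & $v_B$\\
odd & $u_A$ & $u_B$ & $v_B$ & $v_A$\\
closed & $u_A$ & $v_B$ & $u_B$ & $v_A$
\end{tabular}
\end{center}

Put $c_1:=t_1$ and $c_2:=t_2$. For the even type, also put $c_3:=t_3$ and $c_4:=t_4$. For the other two types, $t_3$ and $t_4$ have the wrong colors to form a $4$-cycle. In these cases, for $i=3,4$, we proceed as follows.
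\begin{itemize}
\item If $t_i$ has two or more neighbours in~$H$, add a {\it new} vertex $c_i$ adjacent to~$t_i$. We say that $t_i$ is {\it retained}.
\item Otherwise, delete~$t_i$ and let $c_i$ be its neighbour, which lies in $A\cup B$.
\end{itemize}
The vertices $c_1,c_2,c_3,c_4$ are distinct and alternate in color. Add those edges of the cycle $C:=c_1c_2c_3c_4$ that are missing. The resulting bipartite graph is the {\it frame} of the given type.

\begin{lem}\label{lem:frame}
{\sc [The Frame Lemma]}
Each of the three frames is a brace.
\end{lem}
\begin{proof}
Let $F$ be a frame. The operations at $t_3$ and~$t_4$ change the difference between the sizes of the color classes by one, in opposite directions. So both classes of~$F$ have the same size, say~$n$. If $n=2$ then $F=C$. Assume that $n\geq3$.

\smallskip
We first show that
\begin{equation}\label{eq:expand}
|N_F(S)|\geq |S|+2
\end{equation}
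for every nonempty subset~$S$ of a color class that is disjoint from~$C$.

\smallskip
Suppose that $S\subseteq A$ or $S\subseteq B$. The set $S$ is stable in~$G$, and deleting two of its neighbours from~$G$ leaves a matchable graph. Hence $|N_G(S)|\geq|S|+2$. We have $|N_H(S)|=|N_G(S)|$. No vertex of $N_H(S)$ has been deleted, since the only neighbour of a deleted terminal lies on~$C$. This proves (\ref{eq:expand}) in this case.

\smallskip
Otherwise $S=S_0\cup\{t_i\}$, where $t_i$ is retained and $S_0$ is a subset of $A$ or of~$B$. If $S_0$ is nonempty, apply the first case to~$S_0$; the new vertex $c_i$ is a further neighbour of~$S$. If $S_0$ is empty, then $t_i$ is adjacent to~$c_i$ and to at least two other vertices. Thus (\ref{eq:expand}) holds.

\smallskip
Now suppose that $F$ is not a brace. By Proposition~\ref{prop:brace}, some subset $S$ of a color class satisfies $1\leq|S|\leq n-2$ and $|N_F(S)|\leq|S|+1$. Let $T$ consist of the vertices of the other class that are not in $N_F(S)$. Then
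\[
|T|\geq n-|S|-1\geq1 \qquad\text{and}\qquad |N_F(T)|\leq n-|S|\leq|T|+1.
\]
By (\ref{eq:expand}), both $S$ and $T$ meet~$C$. But vertices of~$C$ of different colors are adjacent, whereas no edge joins $S$ and~$T$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:frames}
\begin{enumerate}[(i)]
\item $H$ has no linkage of a given type if and only if the frame of that type is Pfaffian.
\item $G$ is $K_4$-free if and only if its odd frame or its even frame is Pfaffian.
\item $G$ is solid if and only if its closed frame is Pfaffian.
\end{enumerate}
\end{thm}
\begin{proof}
Each edge of~$C$ has one end on each path of any cross. So neither a cross, nor a perfect matching of the remaining vertices, uses an edge of~$C$. Apart from the edges of~$C$, a frame differs from~$H$ only in that pendant edges at terminals have been added or removed. Hence the crosses over~$C$ correspond to the linkages of the given type.

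\smallskip
Statement {\it (i)} now follows from the Frame Lemma~(\ref{lem:frame}) and the Cross Theorem~(\ref{thm:cross}). Statement {\it (ii)} follows from {\it (i)} and the $K_4$ Criterion~(\ref{thm:K4-linkage}). Statement {\it (iii)} follows from {\it (i)}, Proposition~\ref{prop:closed} and Theorem~\ref{thm:rw}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $G$ is $K_4$-free. Then its even or its odd frame is a Pfaffian brace. Delete from this frame the edges of~$C$ that were added; these include $c_1c_2$ and $c_3c_4$. Identify $c_1$ with~$c_2$, and $c_3$ with~$c_4$.

\smallskip
For the even frame, this pinch is~$G$. For the odd frame, at least one of $v_A,v_B$ is retained, since $v$ has three or more neighbours. If exactly one is retained, the second identification restores the deleted edge at~$v$, and the pinch is again~$G$. If both are retained, it creates a vertex whose only neighbours are $v_A$ and~$v_B$. Bicontracting this vertex gives~$G$.

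\smallskip
Conversely, let $G'$ be a pinch of a Pfaffian brace~$F$. The graph from which $G'$ arises by the two identifications is an opening of~$G'$, with $(u_A,u_B,v_A,v_B)=(c_1,c_2,c_3,c_4)$. An even linkage would be a cross in~$F$, and none exists by Theorem~\ref{thm:cross}. So $G'$ is $K_4$-free by Theorem~\ref{thm:K4-linkage}. By Proposition~\ref{prop:bicontract}, bicontraction preserves this property. This proves~{\it (i)}.

\smallskip
Next, suppose that $G$ is solid. Its closed frame is a Pfaffian brace. Delete the added edges of~$C$, and add the diagonals. If $u_B$ was deleted, then $c_1c_3$ restores the missing edge at~$u$. If $u_B$ was retained, then $c_3$ now has only the neighbours $u_A$ and~$u_B$, and bicontracting it restores~$u$. The vertex~$v$ is restored in the same way.

\smallskip
Conversely, in a twist of a Pfaffian brace, each odd cycle uses exactly one diagonal. An odd pair would therefore give a cross. So there is no odd pair, and bicontractions create none. This proves~{\it (ii)}.

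\smallskip
Each frame has at most $|V(G)|+4$ vertices. The running time follows from Theorems~\ref{thm:frames} and~\ref{thm:rst}. \qed

\subsection{Proof of Corollary~\ref{cor:pfaffian}}

By Theorem~\ref{thm:frames}, some frame~$F$ is Pfaffian. Let $F^*$ be constructed like~$F$, except that, for the odd and closed types, both $t_3$ and $t_4$ are retained regardless of their degrees. Then $F$ arises from $F^*$ by bicontractions, so $F^*$ has a Pfaffian orientation.

\smallskip
Both $H-u_B-v_A$ and $H-u_A-v_B$ are conformal subgraphs of~$F^*$. The remaining vertices are matched as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $H-u_B-v_A$ & $H-u_A-v_B$\\ \hline
even & $c_2c_3$ & $c_4c_1$\\
odd & $c_2c_3,\ c_4t_4$ & $c_4c_1,\ c_3t_3$\\
closed & $c_3t_3,\ c_4t_4$ & $c_1c_2,\ c_3c_4$
\end{tabular}
\end{center}
Give $G$ the orientation inherited from~$F^*$. All perfect matchings of the first kind have one sign, and all those of the second kind have one sign. If the two signs differ, reverse the edges incident with~$u_B$. This changes the sign of precisely the matchings of the second kind. \qed

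\section{Building $K_4$-free and Solid Bricks}\label{sec:building}

\subsection{Sums of Pfaffian graphs}

The facts in this subsection are part of the theory in \cite{mccu04,rst99}. We prove them in the form that we need.

\smallskip
Suppose that a graph $G$ is a sum of $G'$ and a brace along~$W$. Let $P$ be the set of vertices of the brace outside~$W$. A matching of~$G$ that covers~$P$ matches equally many vertices of the two colors of~$W$ into~$P$. Those vertices may instead be matched to each other, by edges of~$W$. This gives the following.

\begin{prop}\label{prop:project}
If $X\subseteq V(G')$ and $G-X$ is matchable, then $G'-X$ is matchable. \qed
\end{prop}

\begin{prop}\label{prop:sum}
Let $F_0$ and $F_1$ be Pfaffian bipartite graphs that intersect in a $4$-cycle~$W$, which is conformal in both. Then every sum of $F_0$ and $F_1$ along~$W$ is Pfaffian.
\end{prop}
\begin{proof}
It suffices to treat $F_0\cup F_1$. In a Pfaffian signing, the signs on a conformal $4$-cycle have product~$-1$. After negating suitable rows and columns, the signings of $F_0$ and $F_1$ therefore agree on~$W$. Give the edges arbitrary positive weights, and let $Z$ be the signed and weighted biadjacency matrix of $F_0\cup F_1$.

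\smallskip
Let $P:=V(F_1)-V(W)$. The subgraph $F_1[P]$ is matchable and conformal, so its matrix $Z[P]$ is nonsingular. Consider the Schur complement of $Z[P]$ in~$Z$. It differs from $Z[V(F_0)]$ only at the four edges $ww'$ of~$W$, where its entry is
\[
\det Z[P\cup\{w,w'\}]\,/\det Z[P].
\]
The subgraph $F_1[P\cup\{w,w'\}]$ is conformal in~$F_1$. So all terms of the numerator have the same sign, and the entry has the sign of~$ww'$. The Schur complement thus has the sign pattern of~$F_0$, and is nonsingular.

\smallskip
Hence $\det Z\neq0$ for all positive weights. Since the weights can make any one term dominate, all terms have the same sign.
\end{proof}

\begin{prop}\label{prop:trisum}
Let $F$ be a trisum of Pfaffian braces $F_0,F_1,F_2$ along~$W$, and let $P_i:=V(F_i)-V(W)$. Then:
\begin{enumerate}[(i)]
\item each vertex of~$W$ has a neighbour in each~$P_i$,
\item each vertex of~$P_i$ has at most one neighbour in~$W$, and
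\item each $4$-cycle of~$F$ lies in some~$F_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement {\it (i)} holds because $F_i$ has minimum degree at least three. A violation of {\it (ii)} gives a subgraph $K_{2,3}$ of~$F_i$. Its three $4$-cycles are conformal, so each has sign product~$-1$. This is impossible, since each of its edges lies in exactly two of them. A $4$-cycle that meets two of the sets $P_i$ has its other two vertices in~$W$, contrary to~{\it (ii)}. This proves~{\it (iii)}.
\end{proof}

\begin{lem}\label{lem:piece}
{\sc [The Planar Summand Lemma]}
Let $C$ be a $4$-cycle of a nonplanar Pfaffian brace~$F$. Then $F$ is a sum of a smaller Pfaffian graph $F'\supseteq C$ and a planar brace, along a $4$-cycle~$W$. Moreover, each vertex of~$W$ has at least two neighbours in $F-V(C)$.
\end{lem}
\begin{proof}
We use induction on the order of~$F$. The Heawood graph has no $4$-cycle. So, by Theorem~\ref{thm:rst}, $F$ is a trisum of Pfaffian braces $F_0,F_1,F_2$ along a $4$-cycle~$W_0$. By Proposition~\ref{prop:trisum}, we may assume that $C\subseteq F_0$.

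\smallskip
If $F_1$ is planar, take $W:=W_0$ and $F':=F_0\cup F_2$. The conclusions follow from Propositions~\ref{prop:sum} and~\ref{prop:trisum}{\it (i)}.

\smallskip
Otherwise, apply the induction hypothesis to $F_1$ and~$W_0$. It expresses $F_1$ as a sum of a Pfaffian graph $F_1'\supseteq W_0$ and a planar brace, along some~$W$. By Proposition~\ref{prop:project}, $W_0$ is conformal in~$F_1'$. Let $F'$ be obtained from $F_0\cup F_1'\cup F_2$ by deleting the edges of~$W_0$ that lie neither in~$F$ nor in~$W$. It is Pfaffian, by two applications of Proposition~\ref{prop:sum}. The graph $F$ is a sum of $F'$ and the planar brace along~$W$. Each vertex of~$W$ has two neighbours in $F_1-V(W_0)$, and these lie outside~$C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main-K4} and~\ref{thm:main-solid}}

Let $G$ be an $R$-brick. We define three bipartite graphs, each with a distinguished $4$-cycle~$C$. An edge that is already present is not added again.
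\begin{itemize}
\item $\Phi_0(G)$ is obtained from $G-R$ by adding the cycle $C:=a_1b_1a_2b_2$.
\item For $j=1,2$, the graph $\Phi_j(G)$ is obtained from~$G$ by subdividing $\alpha$ with a vertex~$p$, subdividing $\beta$ with a vertex~$q$, and adding the edges $pq$ and $a_1b_j$. Here $C:=a_1pqb_j$.
\end{itemize}

Open $G$ at $u=a_1$ and $v=b_1$. The opening is $G-R$, with a pendant vertex $u_B$ at~$a_2$ and a pendant vertex $v_A$ at~$b_2$. Its closed frame is $\Phi_0(G)$ and its odd frame is $\Phi_2(G)$. Its even linkages correspond to the conformal pairs of disjoint paths in $G-R$ that join $a_1$ to~$b_2$, and $a_2$ to~$b_1$. These, in turn, correspond to the odd linkages of the opening at $a_1$ and~$b_2$, whose odd frame is $\Phi_1(G)$. Lemma~\ref{lem:frame} and Theorems~\ref{thm:K4-linkage} and~\ref{thm:frames} therefore give the following.

\begin{prop}\label{prop:phi}
Each $\Phi_j(G)$ is a brace. The brick~$G$ is solid if and only if $\Phi_0(G)$ is Pfaffian. It is $K_4$-free if and only if $\Phi_1(G)$ or $\Phi_2(G)$ is Pfaffian. \qed
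\end{prop}

\noindent\underline{Sufficiency}:
Let $G_1,\dots,G_k=G$ be a sequence that builds~$G$. If $G_1$ is planar with exactly two odd faces, it is $K_4$-free by Theorem~\ref{thm:km}. So $\Phi_j(G_1)$ is Pfaffian for some $j\in\{1,2\}$. If $G_1$ is projective, then $\Phi_0(G_1)$ is planar, hence Pfaffian, and we take $j:=0$.

\smallskip
A $4$-cycle of $G_i-R$ is a $4$-cycle of the brace $\Phi_j(G_i)$, and so is conformal in it. The graph $\Phi_j(G_{i+1})$ is a sum of $\Phi_j(G_i)$ and a planar brace along such a cycle. By Proposition~\ref{prop:sum} and induction, $\Phi_j(G)$ is Pfaffian. Now apply Proposition~\ref{prop:phi}.

\medskip
\noindent\underline{Necessity}:
Suppose that $F:=\Phi_j(G)$ is Pfaffian. We show, by induction on the order, that $G$ is built from a projective $R$-brick if $j=0$, and from a planar $R$-brick with exactly two odd faces if $j\neq0$.

\smallskip
If $F$ is planar and $j\neq0$, then $G$ is planar, since $F$ contains a subdivision of it. As $G$ is $K_4$-free, Theorem~\ref{thm:km} completes this case. If $F$ is planar, $j=0$ and $C$ bounds a face, then $G$ is projective.

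\smallskip
In the remaining cases, $F$ is a sum of a smaller Pfaffian graph $F'\supseteq C$ and a planar brace, along a $4$-cycle~$W$. If $F$ is nonplanar, this is Lemma~\ref{lem:piece}. If $F$ is planar, $j=0$ and $C$ has vertices on both sides, take $W:=C$. Each side, together with~$C$, is then a brace. (Here we use a lemma of McCuaig~\cite{mccu04}: if the union of two graphs that intersect in a $4$-cycle is a brace, then so is each of them.)

\smallskip
Let $P:=V(F)-V(F')$. We claim that $P\cup V(W)\subseteq V(G)$ and that $P$ contains no end of $\alpha$ or~$\beta$. For $j=0$, this holds because $P$ avoids~$C$. For $j\neq0$, each of $p$ and~$q$ has just one neighbour outside~$C$. By Lemma~\ref{lem:piece}, neither lies on~$W$. So none of their neighbours lies in~$P$, and the claim follows.

\smallskip
Let $G'$ be obtained from $G-P$ by adding the missing edges of~$W$. Then $G'-R$ is bipartite and contains~$W$, and $G$ is a sum of $G'$ and the planar brace along~$W$.

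\smallskip
We verify that $G'$ is an $R$-brick. A bipartite graph of order four or more is matching covered if and only if deleting any two vertices of different colors leaves a matchable graph \cite{lopl86}. By Proposition~\ref{prop:project}, $G'-R$ inherits this property from $G-R$. By the same proposition, $G'$ inherits bicriticality from~$G$. Thus $G'$ is near-bipartite and bicritical, and hence a brick.

\smallskip
Finally, $\Phi_j(G')=F'$, which is Pfaffian. The induction hypothesis applies to~$G'$. This completes the proofs of both theorems. \qed

\subsection{Proof of Corollary~\ref{cor:planar}}

By Theorem~\ref{thm:km}, it suffices to show that a nonplanar $K_4$-free two-apex brick~$G$ has a set~$X$ of at most four vertices such that $G-X$ has three or more components.

\smallskip
Let $F$ be a Pfaffian odd or even frame of~$G$. By the proof of Theorem~\ref{thm:main}, $G$ is obtained from~$F$ by deleting edges and contracting two disjoint paths. One path is $c_1c_2$. The other is $t_3c_3c_4t_4$ if two terminals are retained, and $c_3c_4$ otherwise. In particular, $F$ is nonplanar. So $F$ is a trisum of Pfaffian braces along a $4$-cycle~$W$. In the notation of Proposition~\ref{prop:trisum}, assume that $C\subseteq F_0$.

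\smallskip
A new vertex $c_i$ has only one neighbour outside~$C$. By Proposition~\ref{prop:trisum}{\it (i)}, it is not on~$W$, and so it lies in~$P_0$. Consequently, both contracted paths avoid $P_1\cup P_2$. Let $X$ be the image of $V(W)$ in~$G$. It remains to show that the image of~$P_0$ is not contained in~$X$.

\smallskip
Suppose that it is. Then each vertex of~$P_0$ lies on a contracted path that meets~$W$. By Proposition~\ref{prop:trisum}{\it (i)} and~{\it (ii)}, we have $|P_0|\geq4$, with equality only if each vertex of~$W$ has exactly one neighbour in~$P_0$. The two paths have at most six vertices in all. So $|P_0|=4$, both $c_3$ and $c_4$ are new, and exactly one of $c_1,c_2$ lies on~$W$. That vertex has both of its neighbours on~$C$ in~$P_0$, a contradiction. \qed

\subsection{The remaining case}

We have not described the bricks in which no two vertices meet all odd cycles. The Frame Lemma depends on there being only four terminals, so that the added cycle is a complete bipartite graph. It would be interesting to know whether Corollary~\ref{cor:planar} holds for all bricks, perhaps with finitely many exceptions.

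\begin{thebibliography}{99}

\bibitem{elp82}
J.~Edmonds, L.~Lov\'asz and W.~R. Pulleyblank.
Brick decompositions and the matching rank of graphs.
{\it Combinatorica} 2 (1982), 247--274.

\bibitem{fili01}
I.~Fischer and C.~H.~C. Little.
A characterisation of Pfaffian near bipartite graphs.
{\it J. Combin. Theory Ser. B} 82 (2001), 175--222.

\bibitem{giwi}
A.~C. Giannopoulou and S.~Wiederrecht.
Two disjoint alternating paths in bipartite graphs.
arXiv:2110.02013.

\bibitem{koth16}
N.~Kothari.
Generating near-bipartite bricks.
arXiv:1611.07899.

\bibitem{komu16}
N.~Kothari and U.~S.~R. Murty.
$K_4$-free and $\overline{C_6}$-free planar matching covered graphs.
{\it J. Graph Theory} 82 (2016), 5--32.

\bibitem{litt75}
C.~H.~C. Little.
A characterization of convertible $(0,1)$-matrices.
{\it J. Combin. Theory Ser. B} 18 (1975), 187--208.

\bibitem{lova83}
L.~Lov\'asz.
Ear-decompositions of matching-covered graphs.
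{\it Combinatorica} 3 (1983), 105--117.

\bibitem{lopl86}
L.~Lov\'asz and M.~D. Plummer.
{\it Matching Theory}.
North-Holland, 1986.

\bibitem{lckm18}
C.~L. Lucchesi, M.~H. de~Carvalho, N.~Kothari and U.~S.~R. Murty.
On two unsolved problems concerning matching covered graphs.
arXiv:1705.09428.

\bibitem{mccu04}
W.~McCuaig.
P\'olya's permanent problem.
{\it Electron. J. Combin.} 11 (2004), R79.

\bibitem{rst99}
N.~Robertson, P.~D. Seymour and R.~Thomas.
Permanents, Pfaffian orientations, and even directed circuits.
{\it Ann. of Math.} 150 (1999), 929--975.

\bibitem{solid26}
The maximum size of simple solid bricks.
arXiv:2612.07227.

\end{thebibliography}

\end{document}
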